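\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym,times,xcolor,hyperref}

\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\meet}{\land}
\newcommand{\join}{\lor}
\DeclareMathOperator{\cl}{cl}
\newcommand{\frp}{\mathbin{\Box}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\vv}{\boldsymbol{v}}

\title[Extremality of free products]{Obstructions to extremality for
  free products of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A matroid is extremal if it gives a vertex of Ferroni and Fink's
  polytope of unlabeled matroids.  Bonin gave sufficient conditions
  for a free product of extremal semi-designs to be extremal.  We
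  prove a theorem of this kind for arbitrary extremal matroids, with
  weaker inequalities.  It lets us determine exactly which nested
  (Schubert) matroids are extremal.  We also give necessary and
  sufficient conditions for free products of non-uniform sparse paving
  matroids of rank at least three, and for the free product of a
  perfect matroid design and a uniform matroid.  Examples show that
  the two natural candidates for a criterion that covers all factors
  are false.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{cyclic flats} of a matroid $M$, that is, its flats that are
unions of circuits, form a lattice $\Z(M)$.  When this lattice is a
chain, $M$ is called a \emph{nested} or Schubert matroid.  By work of
Derksen and Fink \cite{DF}, the symmetrized indicator function of the
base polytope of $M$ has a unique expansion in terms of those of
unlabeled nested matroids.  Let $\vv_M$ be the vector of coefficients.
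Ferroni and Fink \cite{FF} studied the convex hull $\Omega_{r,n}$ of
these vectors for the matroids of rank $r$ on $n$ elements, and they
called $M$ \emph{extremal} when $\vv_M$ is a vertex.  Every
real-valued valuative invariant attains its maximum at an extremal
matroid.

Bonin \cite{Bonin} investigated extremality for the free product
$M\frp M'$ of Crapo and Schmitt \cite{fpm}.  He proved that the
factors of an extremal free product are extremal.  The reverse
implication fails already for $U_{1,2}\frp U_{1,2}$, and
\cite[Theorem 4.7]{Bonin} gives three hypotheses that together make
$M_1\frp\cdots\frp M_n$ extremal.  First, each $M_i$ is a
\emph{semi-design}: the rank of a cyclic flat determines its size, and
nullity strictly increases with rank.  Second, among the semi-designs
with its parameters, $M_i$ is characterized, up to
$\mathcal{G}$-invariant, by maximizing a certain number of flags.
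Third, writing $g$ for girth and $\eta$ for nullity, there is a $k$
with $0\leq k<n$ for which
\begin{equation}\label{eq:bonin}
  r(M_i)\leq g(M_{i+1})-2 \ \text{ for } i\leq k,\qquad
  \eta(M_{i+1})\leq g(M_i^*)-2 \ \text{ for } k<i<n.
\end{equation}
For nested matroids, which are the free products of uniform matroids,
this gives a sufficient condition for extremality \cite[Corollary
4.9]{Bonin}.  A different condition is shown to be necessary in
\cite[Theorem 4.10]{Bonin}.

Our first main result, Theorem \ref{thm:main}, applies to all extremal
factors.  It says that the product can fail to be extremal only if two
explicit inequalities hold simultaneously for some run of consecutive
factors.  In particular, the first two hypotheses above can be
replaced by extremality of the factors, and the inequalities
(\ref{eq:bonin}) can be weakened (Corollary \ref{cor:girth}).  For
instance, every free product of projective planes, and of affine
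planes of order at least three, is extremal (Corollary
\ref{cor:geometries}).  In \cite[Corollary 4.8]{Bonin}, the orders of
the planes must strictly decrease.

Our second main result, Theorem \ref{thm:nested}, settles the nested
case.  For positive integers $a_i$ and $b_i$, the matroid
$U_{a_1,a_1+b_1}\frp\cdots\frp U_{a_n,a_n+b_n}$ is extremal if and
only if there are no indices $i<j$ with
$$a_i\geq a_{i+1}+\cdots+a_j\qquad\text{and}\qquad
b_j\geq b_i+\cdots+b_{j-1}.$$ Neither of the two conditions in
\cite{Bonin} is equivalent to this one.  Theorems \ref{thm:sparse} and
\ref{thm:pmd} give exact criteria that involve the two principal
families of semi-designs, namely sparse paving matroids and perfect
matroid designs.

Two ideas in the proofs come from \cite{Bonin}.  One is to use
submodularity to keep a matroid from having two cyclic flats that
resemble the ground set of the first factor.  The other is to exhibit
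a non-extremal matroid as a midpoint by superimposing two copies of
it.  The new step is Theorem \ref{thm:obstruction}.  Instead of
optimizing a sequence of invariants, we take an arbitrary convex
combination and study a smallest interval of cyclic flats in which two
such flats occur.  That interval is forced to contain a superposition.

We do not obtain a necessary and sufficient condition for arbitrary
factors.  Section \ref{sec:examples} shows that the obstruction we
find need not destroy extremality, and that extremality can fail
although no two copies of the product can be superimposed.  It also
shows that any complete criterion must answer a question about optimal
packings.

\section{Background}\label{sec:background}

Our matroid notation is that of \cite{oxley}, and
$[n]=\{1,\ldots,n\}$.  The nullity of a set $X$ is
$\eta(X)=|X|-r(X)$, and $\eta(M)=\eta(E(M))$.  The girth $g(M)$ is the
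least size of a circuit.  Except in Section \ref{subsec:polytope} and
in Lemma \ref{lem:chains} and the paragraphs around it, \emph{all
  matroids in our statements are nonempty and have neither loops nor
  coloops}.  We will see after Lemma \ref{lem:chains} that loops and
coloops have no effect on extremality.

\subsection{Cyclic flats}

Under this convention, $\emptyset$ and $E(M)$ are cyclic flats of $M$.
We call the other cyclic flats \emph{nontrivial}.  The join of two
cyclic flats is the closure of their union.  We need the following
axioms \cite{sims,cycflats}.

\begin{thm}\label{thm:axioms}
  Let $\Z$ be a family of subsets of $E$ and let $r$ be an
  integer-valued function on $\Z$.  These are the cyclic flats of a
  matroid on $E$ and their ranks precisely when
  \begin{itemize}
  \item[(Z0)] $\Z$ is a lattice under inclusion,
  \item[(Z1)] its least member has rank $0$,
  \item[(Z2)] $0<r(B)-r(A)<|B-A|$ whenever $A\subsetneq B$ in $\Z$,
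    and
  \item[(Z3)] $r(A\join B)+r(A\meet B)+|(A\cap B)-(A\meet B)|\leq
    r(A)+r(B)$ for all $A,B\in\Z$.
  \end{itemize}
\end{thm}

If $X\subseteq Y$ are cyclic flats of $M$, then the cyclic flats of
$M|Y/X$ are the sets $A-X$ with $A\in\Z(M)$ and
$X\subseteq A\subseteq Y$.  The cyclic flats of $M^*$ are the
complements of those of $M$.  The least rank of a nonempty cyclic flat
is $g(M)-1$.  Dually, the greatest nullity of a cyclic flat other than
$E(M)$ is $\eta(M)-(g(M^*)-1)$.  We set
$$\delta(M)=2(g(M)-1)-r(M).$$
Thus $\delta(M)\leq g(M)-1\leq r(M)$, with equality throughout when
$M$ is uniform.

\subsection{The free product}

Let $M$ and $M'$ have disjoint ground sets.  The cyclic flats of
$M\frp M'$ are the cyclic flats of $M$, with their ranks in $M$, and
the sets $E(M)\cup A$ with $A\in\Z(M')$, which have rank
$r(M)+r_{M'}(A)$.  The operation is associative, and the nested
matroids are the free products of uniform matroids.  If a cyclic flat
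$F$ of a matroid $K$ is comparable to all cyclic flats of $K$, then
$K=(K|F)\frp(K/F)$.  See \cite{unique,cycflats} for these facts.

\subsection{The polytope of unlabeled matroids}\label{subsec:polytope}

We use only the following description of $\vv_M$, which is due to
Hampe \cite[Theorem 3.12]{Hampe}; see \cite[Section 2]{FF} for this
form of it.  The vectors $\vv_N$ of the unlabeled nested matroids $N$
of rank $r$ on $n$ elements are the standard basis vectors.  Let
$\mathcal{C}$ be the set of chains in $\Z(M)$ that contain its least
and greatest members.  For $C\in\mathcal{C}$, let $N_C$ be the nested
matroid on $E(M)$ whose cyclic flats are the members of $C$, with
their ranks in $M$.  Then
\begin{equation}\label{eq:hampe}
  \vv_M=\sum_{C\in\mathcal{C}}\lambda_C\,\vv_{N_C},
  \qquad\text{where}\qquad
  \sum_{C\in\mathcal{C}\,:\,C\supseteq D}\lambda_C=1
  \ \text{ for all } D\in\mathcal{C}.
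\end{equation}
The equations on the right are the M\"obius recursion, and they
determine the integers $\lambda_C$.

We write $M\sim N$ when $M$ and $N$ have the same rank and size and
$\vv_M=\vv_N$.  Equivalently, all valuative invariants agree on $M$
and $N$, or $M$ and $N$ have the same $\mathcal{G}$-invariant.  This
relation is preserved by duality.  A \emph{decomposition} of $N$ is an
equation
\begin{equation}\label{eq:decomp}
  \vv_N=\sum_h c_h\,\vv_{K_h},
\end{equation}
in which the matroids $K_h$ have the rank and size of $N$, and the
$c_h$ are positive and sum to $1$.  Thus $N$ is extremal if and only
if, in each of its decompositions, $K_h\sim N$ for all $h$.  The next
result is contained in \cite[Theorems 3.1 and 3.4]{Bonin}.

\begin{thm}\label{thm:bonin}
  The vector $\vv_{M\frp M'}$ is determined by $\vv_M$ and $\vv_{M'}$.
  If $M\frp M'$ is extremal, then both $M$ and $M'$ are extremal.
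\end{thm}

By associativity, if $M_1\frp\cdots\frp M_n$ is extremal, then so is
each $M_i\frp\cdots\frp M_j$.

\subsection{Sparse paving matroids and perfect matroid designs}

A matroid is \emph{sparse paving} if its nontrivial cyclic flats are
all circuit-hyperplanes.  Such a matroid is extremal exactly when it
is uniform or has as many circuit-hyperplanes as any sparse paving
matroid of its rank and size \cite[Theorem 5.11]{FF}.

In a \emph{perfect matroid design}, all flats of rank $i$ have a
common size $\alpha_i$.  Perfect matroid designs are extremal
\cite[Theorem 3.1]{maxval}.  The number of flats of a given rank and
size is valuative \cite[Theorem 5.6]{BK}, so any matroid that is
related by $\sim$ to a perfect matroid design is one, with the same
numbers $\alpha_i$.  We record a standard fact.

\begin{lemma}\label{lem:pmd}
  In a perfect matroid design $M$, every flat of rank at least
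  $g(M)-1$ is cyclic.  If $X$ is a nontrivial cyclic flat, then
  $g(M/X)=2$.
\end{lemma}

\begin{proof}
  Let $0<i<r(M)$.  Two rank-$i$ flats that cover a common flat lie in
  a flat of rank $i+1$, so
  $\alpha_{i+1}-\alpha_i\geq\alpha_i-\alpha_{i-1}$.  With $g=g(M)$, we
  have $\alpha_{g-2}=g-2$ and $\alpha_{g-1}\geq g$.  Hence
  $\alpha_i-\alpha_{i-1}\geq2$ whenever $i\geq g-1$, and both
  assertions follow.
\end{proof}

\section{Chains of cyclic flats and transverse matroids}\label{sec:chains}

The \emph{type} of a cyclic flat $A$ is the pair $(r(A),|A|)$.  For a
set $T$ of types, let $z_T(M)$ be the number of chains in $\Z(M)$
whose set of types is $T$.  The following consequence of Hampe's
formula lets us use these numbers as coordinates.

\begin{lemma}\label{lem:chains}
  For matroids of a fixed rank and size, there is an injective linear
  map that takes each $\vv_M$ to $(z_T(M))_T$.  Thus equation
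  \emph{(\ref{eq:decomp})} holds if and only if
  $z_T(N)=\sum_h c_h\,z_T(K_h)$ for all $T$.
\end{lemma}

\begin{proof}
  For any chain $D$ in $\Z(M)$, the sum of $\lambda_C$ over the chains
  $C\in\mathcal{C}$ that contain $D$ is $1$.  Summing over the chains
  $D$ with set of types $T$ gives
  $z_T(M)=\sum_C\lambda_C\,z_T(N_C)$.  By (\ref{eq:hampe}), $z_T(M)$
  is therefore a linear function of $\vv_M$.  An unlabeled nested
  matroid $N$ of the given rank and size is determined by the set
  $T(N)$ of types of its cyclic flats.  For nested $N'$, the number
  $z_{T(N)}(N')$ is $1$ if $T(N)\subseteq T(N')$ and is $0$ otherwise.
  These numbers form a unitriangular matrix, so the map is injective.
\end{proof}

We will use one consequence repeatedly.  If a linear combination of
the functions $z_T$ vanishes on $N$ and is nonnegative on every $K_h$
in a decomposition of $N$, then it vanishes on every $K_h$.  In
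particular, every type that occurs in some $K_h$ occurs in $N$.  It
follows that each $K_h$ has as many loops and as many coloops as $N$.
Deleting these elements merely shifts all types by a constant, so it
does not affect whether $N$ is extremal.

Now let $N=M\frp M'$ and let $p=(r(M),|E(M)|)$.  In a matroid $K$ that
occurs in a decomposition of $N$, we call a cyclic flat of type $p$ a
\emph{pivot}.  The only pivot of $N$ is $E(M)$.  Since all types in
$K$ occur in $N$, a cyclic flat of $K$ is a pivot as soon as it has
size $|E(M)|$ or rank $r(M)$.  Summing over the pivots $F$ of $K$
gives
\begin{equation}\label{eq:pivotsum}
  \sum_F z_T(K|F)=z_{T\cup\{p\}}(K),\qquad
  \sum_F z_{T'}(K/F)=z_{(p+T')\cup\{p\}}(K).
\end{equation}
Here $T$ is any set of types that are at most $p$ in both coordinates,
and $T'$ is any set of types.  For $K=N$, the two sums are $z_T(M)$
and $z_{T'}(M')$.

Bonin and Kung \cite{BK} showed that the $\mathcal{G}$-invariant
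detects free products.  We include a proof of the version that we
need.

\begin{lemma}\label{lem:detect}
  If $K\sim M_1\frp\cdots\frp M_n$, then $K=K_1\frp\cdots\frp K_n$ for
  some matroids $K_i\sim M_i$.
\end{lemma}

\begin{proof}
  By induction it suffices to treat $K\sim M\frp M'$.  Since
  $z_{\{p\}}(K)=1$, there is just one pivot $F$.  Since
  $z_{\{t,p\}}(K)=z_{\{t\}}(K)$ for each type $t$, every cyclic flat
  is comparable to $F$.  Thus $K=(K|F)\frp(K/F)$, and
  (\ref{eq:pivotsum}) gives $K|F\sim M$ and $K/F\sim M'$.
\end{proof}

\begin{lemma}\label{lem:pivots}
  Let $M$ and $M'$ be extremal, and let \emph{(\ref{eq:decomp})} be a
  decomposition of $N=M\frp M'$.
  \begin{itemize}
  \item[(1)] If $F$ is a pivot of $K_h$, then $K_h|F\sim M$ and
    $K_h/F\sim M'$.
  \item[(2)] Fix types $s$ and $t$, and consider the pairs
    $A\subseteq B$ of cyclic flats of these types, in all the matroids
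    $K_h$, with $|A|\leq|E(M)|\leq|B|$.  If each of the intervals
    $[A,B]$ contains at most one pivot, then each contains exactly
    one.
  \end{itemize}
\end{lemma}

\begin{proof}
  Give each pair $(h,F)$, where $F$ is a pivot of $K_h$, the weight
  $c_h$.  The total weight is $z_{\{p\}}(N)=1$.  By
  (\ref{eq:pivotsum}) and Lemma \ref{lem:chains},
  $$\vv_M=\sum_{(h,F)}c_h\,\vv_{K_h|F}\qquad\text{and}\qquad
  \vv_{M'}=\sum_{(h,F)}c_h\,\vv_{K_h/F}.$$ These are decompositions of
  extremal matroids, which proves (1).  For (2), the function
  $z_{\{s,t\}}-z_{\{s,p,t\}}$ is the sum, over the pairs
  $A\subseteq B$, of $1$ minus the number of pivots in $[A,B]$.  It
  vanishes on $N$, and all of its summands are nonnegative for each
  $K_h$.  Hence all of those summands are zero.
\end{proof}

We turn to ways of showing that a matroid is not extremal.  Let $L_1$
and $L_2$ be matroids on the same set $E$, of the same rank $r$ and
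nullity $\eta$.  We call them \emph{transverse} if
\begin{equation}\label{eq:transverse}
  |A\cap B|\leq r_{L_1}(A)+r_{L_2}(B)-r
\end{equation}
for all nontrivial cyclic flats $A$ of $L_1$ and $B$ of $L_2$.  Since
$|A\cap B|$ is at least $0$ and at least $|A|+|B|-|E|$, this implies
\begin{equation}\label{eq:transversenum}
  r_{L_1}(A)+r_{L_2}(B)\geq r\qquad\text{and}\qquad
  \eta_{L_1}(A)+\eta_{L_2}(B)\leq\eta.
\end{equation}
The next lemma extends the midpoint construction in the proof of
\cite[Theorem 4.10]{Bonin}.

\begin{lemma}\label{lem:midpoint}
  If $L$ is not uniform and there are transverse matroids $L_1$ and
  $L_2$ with $L_1\sim L\sim L_2$, then $L$ is not extremal.
\end{lemma}

\begin{proof}
  For $A$ and $B$ as in (\ref{eq:transverse}), we have
  $|A\cap B|<r_{L_1}(A)<|A|$, and likewise $|A\cap B|<|B|$.  So $A$
  and $B$ are incomparable.  Thus $\Z(L_1)\cup\Z(L_2)$ is a lattice in
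  which $A\meet B=\emptyset$ and $A\join B=E$, and in which the other
  meets and joins are those of $\Z(L_1)$ and $\Z(L_2)$.  Axiom (Z3)
  for $A$ and $B$ is (\ref{eq:transverse}), and all other instances of
  the axioms are inherited.  Let $K$ be the resulting matroid and let
  $U=U_{r,|E|}$.  Each chain in $\Z(K)$ lies in $\Z(L_1)$ or in
  $\Z(L_2)$, and it lies in both exactly when it lies in
  $\Z(U)=\{\emptyset,E\}$.  Hence $z_T(K)+z_T(U)=2z_T(L)$ for all $T$.
  So $\vv_L=\frac12\vv_K+\frac12\vv_U$, while $U\not\sim L$.
\end{proof}

\begin{lemma}\label{lem:reverse}
  Let $L$ be a non-uniform matroid on $[m]$ of rank $r$ and nullity
  $\eta$.  Then $L$ is not extremal if each of its nontrivial cyclic
  flats $A$ satisfies one of the following conditions:
  \begin{itemize}
  \item[(a)] $r(A)\geq r/2$, and $A\subseteq[k]$ for some $k$ with
    $k-r(A)\leq\eta/2$;
  \item[(b)] $\eta(A)\leq\eta/2$, and $[k]\subseteq A$ for some $k$
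    with $k-\eta(A)\geq r/2$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $\sigma(e)=m+1-e$.  Give $e\in[m]$ the weight $w(e)=0$,
  $\frac12$, or $1$ according as $e$ is less than, equal to, or
  greater than $\sigma(e)$.  Then $w(e)+w(\sigma(e))=1$, and the total
  weight of $[k]$ is $\max\{0,k-m/2\}$.  In case (a),
  $$w(A)\leq\max\{0,k-m/2\}\leq r(A)-r/2.$$
  In case (b),
  $$w(A)\leq w([k])+|A|-k=\max\{|A|-k,\,|A|-m/2\}\leq r(A)-r/2.$$
  So, for nontrivial cyclic flats $A$ and $B$,
  $$|A\cap\sigma(B)|=\sum_{e\in A\cap\sigma(B)}
  \bigl(w(e)+w(\sigma(e))\bigr)\leq w(A)+w(B)\leq r(A)+r(B)-r.$$ Thus
  $L$ is transverse to its image under $\sigma$, and Lemma
  \ref{lem:midpoint} applies.
\end{proof}

\section{Free products of extremal matroids}\label{sec:main}

The next theorem is a partial converse of Lemma \ref{lem:midpoint}.
It finds transverse matroids whenever a free product of two extremal
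matroids is not extremal.

\begin{thm}\label{thm:obstruction}
  Assume that $M$ and $M'$ are extremal and that $N=M\frp M'$ is not.
  Then some matroid $K$ in a decomposition of $N$ has distinct pivots
  $F_1$ and $F_2$ for which, with $X=F_1\meet F_2$ and
  $Y=F_1\join F_2$, the matroids
  $$L_u=(K|F_u/X)\frp(K|Y/F_u),\qquad u\in[2],$$
  are transverse.  Also, $K|F_u\sim M$ and $K/F_u\sim M'$ for
  $u\in[2]$.
\end{thm}

\begin{proof}
  The last assertion is Lemma \ref{lem:pivots}(1).  Fix a
  decomposition (\ref{eq:decomp}) in which some $K_h\not\sim N$.

  Suppose that no $K_h$ has two pivots.  Apply Lemma
  \ref{lem:pivots}(2) to the intervals $[A,E(K_h)]$ and
  $[\emptyset,B]$.  It shows that each $K_h$ has exactly one pivot
  $F$, and that $F$ is comparable to all cyclic flats of $K_h$.  Then
  $K_h=(K_h|F)\frp(K_h/F)$, so $K_h\sim N$ by Lemma
  \ref{lem:pivots}(1) and Theorem \ref{thm:bonin}.  This contradicts
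  the choice of the decomposition.

  Therefore we may choose $K=K_h$ and an interval $[X,Y]$ of $\Z(K)$
  that contains distinct pivots $F_1$ and $F_2$, with $|Y-X|$ as small
  as possible over all $h$ and all such intervals.  Then
  $X=F_1\meet F_2$ and $Y=F_1\join F_2$.  The size of a difference
  $B-A$ of cyclic flats $A\subseteq B$ depends only on their types, so
  minimality and Lemma \ref{lem:pivots}(2) give the following
  statement.
  \begin{itemize}
  \item[($*$)] \emph{If $A\subseteq B$ are cyclic flats of $K$ with
      $|A|\leq|E(M)|\leq|B|$ and $|B-A|<|Y-X|$, then $[A,B]$ contains
      exactly one pivot.}
  \end{itemize}

  Let $\mathcal{O}$ be the set of cyclic flats strictly between $X$
  and $Y$.  Each $A\in\mathcal{O}$ is comparable to exactly one pivot
  $\phi(A)$ in $[X,Y]$.  To see this, apply ($*$) to $[A,Y]$ if
  $|A|\leq|E(M)|$, and to $[X,A]$ otherwise.

  We claim that $\phi(A)=\phi(B)$ whenever $A\subseteq B$ in
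  $\mathcal{O}$.  It suffices to find a pivot in $[X,Y]$ that is
  comparable to both.  If $|B|\leq|E(M)|$, take $\phi(B)$.  If
  $|A|\geq|E(M)|$, take $\phi(A)$.  Otherwise take the pivot in
  $[A,B]$ that ($*$) provides.

  The nontrivial cyclic flats of $L_u$ are the sets $A-X$ with
  $A\in\mathcal{O}$ and $\phi(A)=F_u$, and the rank of $A-X$ in $L_u$
  is $r_K(A)-r_K(X)$.  Let $\phi(A)=F_1$ and $\phi(B)=F_2$.  If
  $A\meet B$ or $A\join B$ were in $\mathcal{O}$, then the claim would
  give $F_1=F_2$.  Hence $A\meet B=X$ and $A\join B=Y$.  Axiom (Z3) in
  $K$ now reads
  $$|(A-X)\cap(B-X)|\leq r_{L_1}(A-X)+r_{L_2}(B-X)-
  \bigl(r_K(Y)-r_K(X)\bigr),$$ which is (\ref{eq:transverse}).
\end{proof}

An \emph{upper minor} of $M$ is a contraction $\widetilde M/X$, where
$\widetilde M\sim M$ and $X$ is a cyclic flat of $\widetilde M$ other
than its ground set.  A \emph{lower minor} of $M$ is a restriction
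$\widetilde M|Y$, where $\widetilde M\sim M$ and $Y$ is a nonempty
cyclic flat of $\widetilde M$.  The duals of the lower minors of $M$
are the upper minors of $M^*$.  We can now prove our first main
result.

\begin{thm}\label{thm:main}
  Let $M_1,\ldots,M_n$ be extremal matroids.  Then
  $M_1\frp\cdots\frp M_n$ is extremal unless there are indices $i<j$,
  an upper minor $P$ of $M_i$, and a lower minor $Q$ of $M_j$ for
  which
  \begin{align}
    \delta(P)&\geq r(M_{i+1})+\cdots+r(M_{j-1})+r(Q)
               \quad\text{and}\label{eq:rank}\\
    \delta(Q^*)&\geq\eta(P)+\eta(M_{i+1})+\cdots+\eta(M_{j-1}).
                 \label{eq:nullity}
  \end{align}
\end{thm}

\begin{proof}
  Assume that the product is not extremal, and let $j$ be least such
  that $M_1\frp\cdots\frp M_j$ is not extremal.  Then $j\geq2$.  Apply
  Theorem \ref{thm:obstruction} with $M=M_1\frp\cdots\frp M_{j-1}$ and
  $M'=M_j$.  By Lemma \ref{lem:detect}, for $u\in[2]$ we have
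  $K|F_u=M_{1,u}\frp\cdots\frp M_{j-1,u}$ with $M_{l,u}\sim M_l$.  Let
  $i\in[j-1]$ be the index with
  $$\sum_{l<i}|E(M_l)|\leq|X|<\sum_{l\leq i}|E(M_l)|.$$
  Since $X$ is a cyclic flat of $K|F_u$, we get
  $$L_u=P_u\frp M_{i+1,u}\frp\cdots\frp M_{j-1,u}\frp Q_u,$$
  where $P_u$ is an upper minor of $M_i$ and $Q_u=K|Y/F_u$ is a lower
  minor of $M_j$.  The ranks and sizes of $P_u$ and $Q_u$ do not
  depend on $u$.

  Let $r$ and $\eta$ be the rank and nullity of $L_u$.  This matroid
  has a nontrivial cyclic flat of rank $g(P_u)-1$, and one of nullity
  $\eta-(g(Q_u^*)-1)$.  So (\ref{eq:transversenum}) gives
  $$(g(P_1)-1)+(g(P_2)-1)\geq r\qquad\text{and}\qquad
  (g(Q_1^*)-1)+(g(Q_2^*)-1)\geq\eta.$$ Choose $P\in\{P_1,P_2\}$ of
  largest girth, and $Q\in\{Q_1,Q_2\}$ whose dual has largest girth.
  Then $\delta(P)\geq r-r(P)$ and $\delta(Q^*)\geq\eta-\eta(Q)$, as
  required.
\end{proof}

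Since $\delta(P)\leq r(P)$ and $\delta(Q^*)\leq\eta(Q)$, the theorem
remains true with $r(P)$ and $\eta(Q)$ as the left sides.  In that
weaker form, it involves only the types of the cyclic flats of the
factors.

Let $\Delta(M)$ be the maximum of $\delta(P)$ over the upper minors
$P$ of $M$.  Then $\Delta(M)\leq r(M)$ and $\Delta(M^*)\leq\eta(M)$,
so the inequalities in the next corollary follow from
(\ref{eq:bonin}).  The factors in \cite[Theorem 4.7]{Bonin} are
extremal, so the corollary contains that theorem.

\begin{cor}\label{cor:girth}
  Let $M_1,\ldots,M_n$ be extremal matroids and let $0\leq k<n$.  If
  $$\Delta(M_i)\leq g(M_{i+1})-2\ \text{ for } i\leq k,\qquad
  \Delta(M_{i+1}^*)\leq g(M_i^*)-2\ \text{ for } k<i<n,$$ then
  $M_1\frp\cdots\frp M_n$ is extremal.
\end{cor}

\begin{proof}
  Let $i<j$, let $P$ be an upper minor of $M_i$, and let $Q$ be a
  lower minor of $M_j$.  The right side of (\ref{eq:rank}) is at least
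  $g(M_{i+1})-1$, so (\ref{eq:rank}) fails if $i\leq k$.  The right
  side of (\ref{eq:nullity}) is at least $g(M_{j-1}^*)-1$, so
  (\ref{eq:nullity}) fails if $j-1>k$.  Since $i\leq j-1$, one of
  these cases occurs.
\end{proof}

\begin{cor}\label{cor:geometries}
  Let each of $M_1,\ldots,M_{n-1}$ have rank at least three and be
  either a perfect matroid design of girth three or the cycle matroid
  of a complete graph.  Let $M_n$ be any simple extremal matroid.
  Then $M_1\frp\cdots\frp M_n$ is extremal.
\end{cor}

\begin{proof}
  The matroid $M(K_m)$ is extremal and is determined up to isomorphism
  by its valuative invariants \cite[Theorem 5.2]{maxval}.  Contracting
  any of its nontrivial cyclic flats creates parallel edges.  With
  Lemma \ref{lem:pmd}, this shows that each upper minor $P$ of $M_i$,
  for $i<n$, either has girth two, or has girth three and rank at
  least three.  In both cases $\delta(P)\leq1$.  All the factors have
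  girth at least three, so Corollary \ref{cor:girth} applies with
  $k=n-1$.
\end{proof}

Among the factors allowed here, in any sequence, are all projective
geometries of rank at least three and all affine geometries of rank
and order at least three.

In the other direction we have the following result, in which the
factors need not be extremal.  When $|E(M)|=|E(M')|$, its hypotheses
are exactly (\ref{eq:rank}) and (\ref{eq:nullity}) for $P=M$ and
$Q=M'$.

\begin{thm}\label{thm:converse}
  Let $d=|E(M)|-|E(M')|$.  If
  $$\delta(M)\geq r(M')+\max\{0,d\}\qquad\text{and}\qquad
  \delta(M'^*)\geq\eta(M)+\max\{0,-d\},$$ then $M\frp M'$ is not
  extremal.
\end{thm}

\begin{proof}
  Let $M\frp M'$ have ground set $[m]$, rank $r$, and nullity $\eta$,
  with $E(M)=[k]$.  Then $d=2k-r-\eta$.  Let $A$ be a nontrivial
  cyclic flat.  If $A\subseteq[k]$, then
  $2r(A)-r\geq\delta(M)-r(M')\geq\max\{0,d\}$, which is condition (a)
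  of Lemma \ref{lem:reverse}.  If $[k]\subseteq A$, then
  $\eta-2\eta(A)\geq\delta(M'^*)-\eta(M)\geq\max\{0,-d\}$, which is
  condition (b).
\end{proof}

\section{Nested matroids, sparse paving matroids, and perfect matroid
  designs}\label{sec:exact}

This section gives three necessary and sufficient conditions.  Since
loops and coloops can be deleted, the first one decides extremality
for every nested matroid.

\begin{thm}\label{thm:nested}
  For positive integers $a_1,b_1,\ldots,a_n,b_n$, the nested matroid
  $$U_{a_1,a_1+b_1}\frp U_{a_2,a_2+b_2}\frp\cdots\frp U_{a_n,a_n+b_n}$$
  is extremal if and only if there are no indices $i<j$ with
  \begin{equation}\label{eq:nested}
    a_i\geq a_{i+1}+\cdots+a_j\qquad\text{and}\qquad
    b_j\geq b_i+\cdots+b_{j-1}.
  \end{equation}
\end{thm}

\begin{proof}
  Let $M_l=U_{a_l,a_l+b_l}$.  Up to isomorphism, $M_l$ is its own only
  upper minor and its own only lower minor.  Also, $\delta(M_l)=a_l$
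  and $\delta(M_l^*)=b_l$.  So (\ref{eq:rank}) and (\ref{eq:nullity})
  become (\ref{eq:nested}), and Theorem \ref{thm:main} gives one
  direction.

  Now assume that (\ref{eq:nested}) holds, and let
  $L=M_i\frp\cdots\frp M_j$.  Label its elements so that its cyclic
  flats are initial intervals.  Each nontrivial cyclic flat $A=[k]$
  satisfies
  $$r(A)\geq a_i\geq r(L)/2\qquad\text{and}\qquad
  k-r(A)\leq\eta(L)-b_j\leq\eta(L)/2.$$ By Lemma \ref{lem:reverse},
  $L$ is not extremal.  By Theorem \ref{thm:bonin}, neither is the
  whole product.
\end{proof}

\begin{thm}\label{thm:sparse}
  For $l\in[n]$, let $M_l$ be a non-uniform sparse paving matroid of
  rank $a_l\geq3$ and nullity $b_l$.  Then $M_1\frp\cdots\frp M_n$ is
  extremal if and only if every $M_l$ is extremal and there are no
  indices $i<j$ with
  \begin{equation}\label{eq:sparse}
    a_i\geq a_{i+1}+\cdots+a_j+2\qquad\text{and}\qquad
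    b_j\geq b_i+\cdots+b_{j-1}+2.
  \end{equation}
\end{thm}

\begin{proof}
  By Theorem \ref{thm:bonin}, we may assume that every $M_l$ is
  extremal.  Note that $b_l\geq2$, since $M_l$ has a nontrivial cyclic
  flat.  An upper minor $P$ of $M_i$ either satisfies $P\sim M_i$, and
  then $\delta(P)=a_i-2$, or has rank one, and then $\delta(P)=1$.  A
  lower minor $Q$ of $M_j$ either satisfies $Q\sim M_j$, and then
  $\delta(Q^*)=b_j-2$, or is a circuit of rank $a_j-1$, and then
  $\delta(Q^*)=1$.

  If the product is not extremal, take $i$, $j$, $P$, and $Q$ as in
  Theorem \ref{thm:main}.  Since $r(Q)\geq2$, inequality
  (\ref{eq:rank}) forces $P\sim M_i$.  Then $\eta(P)\geq2$, so
  (\ref{eq:nullity}) forces $Q\sim M_j$.  The two inequalities now
  become (\ref{eq:sparse}).

  Conversely, assume (\ref{eq:sparse}).  Let
  $L=M_i\frp\cdots\frp M_j$ have rank $r$ and nullity $\eta$, so
  $$a_i-1\geq r/2\qquad\text{and}\qquad\eta-b_j+1\leq\eta/2.$$
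  Label the elements so that each set
  $E_l=E(M_i)\cup\cdots\cup E(M_l)$ is an initial interval.  Let $A$
  be a nontrivial cyclic flat of $L$.  If $A\subseteq E_{j-1}$, let
  $[k]$ be the least set $E_l$ that contains $A$.  Then
  $r(A)\geq a_i-1$ and $k-r(A)\leq\eta([k])+1\leq\eta-b_j+1$, so
  condition (a) of Lemma \ref{lem:reverse} holds.  Otherwise $A$ is
  the union of $[k]=E_{j-1}$ and a circuit-hyperplane of $M_j$.  Then
  $\eta(A)=\eta-b_j+1$ and $k-\eta(A)=r([k])-1\geq a_i-1$, so
  condition (b) holds.  Thus $L$ is not extremal, and neither is the
  whole product.
\end{proof}

For perfect matroid designs we need more than the inequalities in
Theorem \ref{thm:main}, so we return to Theorem \ref{thm:obstruction}.

\begin{thm}\label{thm:pmd}
  Let $M$ be a perfect matroid design and let $M'$ be extremal.  If
  $M\frp M'$ is not extremal, then some nonempty cyclic flat $Z$ of
  $M'$ satisfies
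  \begin{equation}\label{eq:pmd}
    \delta(M)\geq r(Z)+\max\{0,\,|E(M)|-|Z|\}.
  \end{equation}
  If $M'$ is uniform, then $M\frp M'$ is extremal if and only if
  \emph{(\ref{eq:pmd})} fails for $Z=E(M')$.
\end{thm}

\begin{proof}
  Set $N=M\frp M'$, $s=r(M)$, $v=|E(M)|$, and $g=g(M)$.  Assume that
  $N$ is not extremal, and use the notation of Theorem
  \ref{thm:obstruction}.  Since $K/F_1\sim M'$, there is a cyclic flat
  $Z$ of $M'$ with $r(Z)=r_K(Y)-s$ and $|Z|=|Y|-v$.  We show that it
  satisfies (\ref{eq:pmd}).  Recall that the restriction of $K$ to any
  pivot is a perfect matroid design with the parameters of $M$.

  First assume that $X=\emptyset$.  Let $S$ be a subset of
  $F_1\cap F_2$ of size $\min\{|F_1\cap F_2|,\,g-1\}$.  For $u\in[2]$,
  the set $S$ lies in a flat of $K|F_u$ of rank $g-1$, which is cyclic
  by Lemma \ref{lem:pmd}.  Transversality gives
  $$|S|\leq2(g-1)-r_K(Y)=\delta(M)-r(Z)<g-1.$$
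  Hence $S=F_1\cap F_2$, so $|S|\geq2v-|Y|=v-|Z|$, and (\ref{eq:pmd})
  follows.

  Now assume that $X\ne\emptyset$.  By Lemma \ref{lem:pmd}, both $L_1$
  and $L_2$ have nontrivial cyclic flats of rank one.  By
  (\ref{eq:transversenum}) they have rank two, so $r_K(X)=s-1$ and
  $r(Z)=1$.  In particular, $s\geq2$, the hyperplanes of $M$ are
  cyclic, and $X=F_1\cap F_2$.  Each rank-$(s-2)$ flat of $M$ lies in
  the same number $\rho\geq2$ of hyperplanes.  The following statement
  holds by submodularity, both in $N$ and in each matroid of the
  decomposition.
  \begin{itemize}
  \item[($\dagger$)] \emph{The join of two distinct cyclic flats of
      rank $s-1$ that contain a common flat of rank $s-2$ has rank
      $s$, and so is a pivot.}
  \end{itemize}

  We claim that the rank-$(s-2)$ flats of $M$ are not cyclic.  Suppose
  that they are.  For a cyclic flat $W$ of rank $s-2$ in any of the
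  matroids just mentioned, let $x(W)$ be the number of rank-$(s-1)$
  cyclic flats that contain $W$, and let $y(W)$ be the number of
  pivots that contain $W$.  By ($\dagger$), counting ordered pairs
  gives $x(W)(x(W)-1)=\rho(\rho-1)y(W)$.  Therefore
  $$\sum_W(x(W)-\rho)^2=
  \sum_W\bigl(\rho(\rho-1)y(W)+(1-2\rho)x(W)+\rho^2\bigr).$$ The right
  side is a linear combination of the functions $z_T$.  It vanishes on
  $N$ and is nonnegative on each matroid of the decomposition, so it
  vanishes on $K$.  Thus $x(W)=\rho$ and $y(W)=1$ for every such $W$
  in $K$.  But a rank-$(s-2)$ flat contained in $X$ is cyclic and lies
  in both $F_1$ and $F_2$.  This contradiction proves the claim.

  By the claim and Lemma \ref{lem:pmd}, we have $s\geq3$ and $g=s$, so
  $\delta(M)=s-2$.  Let $k\geq s$ be the size of the hyperplanes of
  $M$.  We next show that $\rho\geq3$.  Take an independent set
  $I\cup\{e\}$ of $M$ with $|I|=s-3$ and $e\notin I$, and a hyperplane
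  $H$ that contains $I$ but not $e$.  Distinct hyperplanes share at
  most $s-2$ elements.  So the hyperplanes $\cl(I\cup\{e,f\})$, for
  $f\in H-I$, are distinct, and $\rho\geq k-s+3\geq3$.  It follows
  that
  $$v-k=(\rho-1)(k-s+2)\geq2(k-s+2).$$

  Fix a rank-$(s-2)$ flat $W\subset X$ of $K$, and a hyperplane
  $H_1\ne X$ of $K|F_1$ that contains $W$.  For each of the $\rho-1$
  hyperplanes $H\ne X$ of $K|F_2$ that contain $W$, the flat
  $H_1\join H$ is a pivot by ($\dagger$).  It lies in $Y$, it meets
  $F_2$ in $H$, and it meets $F_1$ in $H_1$.  So these pivots are
  distinct, and any two of them meet in $H_1$.  Hence
  $$|Z|=|Y-F_1|\geq(\rho-1)(v-k)\geq(v-k)+2(k-s+2)\geq v-s+4.$$
  The right side of (\ref{eq:pmd}) is thus at most
  $1+\max\{0,s-4\}\leq s-2=\delta(M)$.  This proves the first
  assertion.

  Finally, let $M'$ be uniform, so that $E(M')$ is its only nonempty
  cyclic flat.  It remains to show that (\ref{eq:pmd}) makes $N$
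  non-extremal.  With $d=v-|E(M')|$, inequality (\ref{eq:pmd}) is the
  first hypothesis of Theorem \ref{thm:converse}.  Since
  $\delta(M)\leq s$, it gives $s-r(M')\geq\max\{0,d\}$.  Therefore
  $$\delta(M'^*)-\eta(M)=\eta(M')-\eta(M)=s-r(M')-d\geq\max\{0,-d\},$$
  which is the second hypothesis.
\end{proof}

\begin{cor}
  If $M$ is a perfect matroid design with $r(M)\geq2(g(M)-1)$, such as
  a projective geometry of rank at least four, then $M\frp M'$ is
  extremal for every extremal matroid $M'$.
\end{cor}

\begin{proof}
  Here $\delta(M)\leq0$, so (\ref{eq:pmd}) cannot hold.
\end{proof}

\section{Examples}\label{sec:examples}

The first example compares Theorem \ref{thm:nested} with the earlier
conditions.  The other three show the limits of our results for
general factors.

\begin{example}
  By Theorem \ref{thm:nested}, $U_{2,4}\frp U_{1,2}\frp U_{2,4}$ is
  extremal, although it does not satisfy (\ref{eq:bonin}) for any $k$.
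  On the other hand, $U_{3,5}\frp U_{1,2}\frp U_{2,5}$ is not
  extremal, although it passes the test in \cite[Theorem 4.10]{Bonin},
  which is the case $j=i+1$ of (\ref{eq:nested}).  In fact, no test on
  boundedly many consecutive factors can suffice.  For $n\geq3$,
  choose $a_2<\cdots<a_n$ and $b_1>\cdots>b_{n-1}$, and set
  $a_1=a_2+\cdots+a_n$ and $b_n=b_1+\cdots+b_{n-1}$.  Then
  (\ref{eq:nested}) holds only for $(i,j)=(1,n)$.  So the product is
  not extremal, but every shorter product of consecutive factors is.
\end{example}

For extremal $M$ and $M'$, our results suggest two criteria for
$N=M\frp M'$ to be non-extremal.  The first, which is necessary by
Theorem \ref{thm:obstruction}, is that there are two transverse
matroids, each the free product of an upper minor of $M$ and a lower
minor of $M'$.  The second, which is sufficient by Lemma
\ref{lem:midpoint}, is that there are transverse matroids $L_1$ and
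$L_2$ with $L_1\sim N\sim L_2$.  Neither is a characterization in
general.

\begin{example}
  The Fano plane $F_7$ has $\delta(F_7)=1$.  By Theorem \ref{thm:pmd},
  $F_7\frp U_{1,m}$, for $m\geq2$, is extremal if and only if
  $m\leq6$.  Contracting a line of $F_7$ gives $U_{1,4}$, and
  $U_{1,4}\frp U_{1,4}$ is transverse to a copy of itself.  So
  $F_7\frp U_{1,4}$ meets the first criterion and yet is extremal.
\end{example}

\begin{example}
  Let $N=M(K_4)\frp U_{1,4}$, which has rank four and ten elements.
  Both factors are extremal.  Let $J$ be the truncation of
  $U_{2,3}\oplus U_{2,3}\oplus U_{2,3}\oplus U_{1,1}$ to rank four.
  In each of the four matroids in the table below, every nontrivial
  cyclic flat is a $3$-point line or a $6$-point plane.
  \begin{center}
    \begin{tabular}{|r||c|c|c|c|}
      \hline
      &$N$&$M(K_5)$&$J$&$U_{4,10}$\\ \hline
      $3$-point lines&$4$&$10$&$3$&$0$\\ \hline
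      $6$-point planes&$1$&$5$&$0$&$0$\\ \hline
      incident pairs of these&$4$&$20$&$0$&$0$\\ \hline
    \end{tabular}
  \end{center}
  By Lemma \ref{lem:chains},
  $$\vv_N=\tfrac15\,\vv_{M(K_5)}+\tfrac23\,\vv_J+
  \tfrac2{15}\,\vv_{U_{4,10}},$$ so $N$ is not extremal.  Now let
  $L_1\sim N\sim L_2$ be matroids on the same ten elements.  By Lemma
  \ref{lem:detect}, each has a plane isomorphic to $M(K_4)$.  These
  two planes share an element, which lies on a $3$-point line of $L_1$
  and on a $3$-point line of $L_2$.  That violates
  (\ref{eq:transverse}), so $N$ does not meet the second criterion.
\end{example}

The last example shows what happens when the two kinds of factors in
Theorems \ref{thm:nested} and \ref{thm:sparse} are mixed.

\begin{example}
  Let $M$ be a non-uniform extremal sparse paving matroid of rank $s$
  on $v$ elements.  The matroids $\widetilde M\sim M$ correspond, via
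  their circuit-hyperplanes, to the \emph{optimal packings}.  These
  are the largest families of $s$-subsets of a $v$-set in which any
  two members share at most $s-2$ elements.  Let $1\leq t\leq s-3$.
  We claim that \emph{$N=M\frp U_{s-t-1,v-t}$ is extremal if and only
    if, in every optimal packing, every $t$-set lies in some member of
    the packing}.

  Assume that $N$ is not extremal, and apply Theorem
  \ref{thm:obstruction}.  The second factor is uniform, so $Y=E(K)$.
  If $X\ne\emptyset$, then $L_1$ and $L_2$ would have rank
  $s-t\geq3$ and nontrivial cyclic flats of rank one, contrary to
  (\ref{eq:transversenum}).  So $X=\emptyset$, and the rank of $L_u$
  is $2s-t-1$.  By (\ref{eq:transverse}), a circuit-hyperplane of
  $K|F_1$ and one of $K|F_2$ share at most $t-1$ elements.  Since
  $|Y|=2v-t$, we have $|F_1\cap F_2|\geq t$.  Thus a $t$-subset of
  $F_1\cap F_2$ is uncovered in one of the two packings.

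  Conversely, let a $t$-set $S$ lie in no circuit-hyperplane of some
  $\widetilde M\sim M$.  Take two copies of $\widetilde M$ whose
  ground sets $F_1$ and $F_2$ meet in $S$, with $S$ playing the same
  role in both.  Extend each to a copy of
  $\widetilde M\frp U_{s-t-1,v-t}$ on $F_1\cup F_2$.  Inequality
  (\ref{eq:transverse}) allows intersections of size $t-1$ for two
  circuit-hyperplanes of the copies of $\widetilde M$, and of size at
  least $t$ in all other cases.  So the two extensions are transverse,
  and $N$ is not extremal by Lemma \ref{lem:midpoint}.
\end{example}

\end{document}
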